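# When Finite Coupling Maximizes the Output Power of Stochastic Rotary Motors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular machines pass free energy between components joined by compliant linkages. Numerical studies of a two-rotor model of ATP synthase indicate that such a linkage can deliver more power than a rigid one. We prove that it does whenever the two energy landscapes are aligned and have the same shape, at any barrier height, friction, and driving in the transducing direction. For offset sinusoidal landscapes we find the exact threshold at which a slight loosening stops helping. Beyond it, at low barriers, tight coupling outperforms every finite coupling. We also determine the power-maximizing coupling, which diverges logarithmically at low barriers and follows from a closed-form power curve in the high-barrier limit. For strong opposing drives in that limit, the efficiency at maximum power lies between 4/7 and 3/5 of its tight-coupling value.

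---

Cells convert free energy with machines whose parts bend and fluctuate. In F$_\mathrm{o}$F$_1$-ATP synthase, a proton current turns the rotor F$_\mathrm{o}$, which drives F$_1$ against the load of ATP synthesis. Models often lock the two rotors together, an idealization called tight coupling. The real linkage is elastic, and its elasticity has long been thought to speed turnover [1].

Lathouwers, Lucero, and Sivak [2] studied two coupled Brownian rotors on tilted periodic landscapes and found numerically that output power peaks at an intermediate coupling. They suggested that this extends to all coupled systems with barriers. For three barriers per turn, a heuristic rate argument gave them the barrier-independent estimate

$$E^*_{\rm couple}\approx\tfrac{4\pi}{9}(\mu_{\rm H^+}-\mu_{\rm ATP})+\tfrac43\ln12 , \tag{1}$$

in units $k_{\rm B}T=1$, which we use throughout.

Lathouwers and Sivak [3] later related the peak to internal energy and information flows. Iranbakhsh and Sivak observed it for rotors of unequal symmetry [4], and studied a gear-like coupling numerically and in the tight and barrierless limits [5]. In related settings, Elston and Peskin [6] compared stiff and soft links between a motor and a passive cargo, von Gehlen et al. [7] approximately eliminated the internal coordinate of a Brownian dimer, and Refs. [8, 9] examined how a dimer's stiffness and length affect its transport. We know of no proof that the peak exists at general barrier height, and of no criterion for its absence.

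Here we supply both, and replace Eq. (1) with asymptotically exact results. Proofs are in the Supporting Information (SI). All new numbers below are evaluations of explicit formulas.

Let $x$ and $y$ be the angles of F$_\mathrm{o}$ and F$_1$. Write $f=\mu_{\rm H^+}$, $g=-\mu_{\rm ATP}$, and $K=E_{\rm couple}/2$. We assume $0<g<f$, so that the net drive $F=f-g$ is positive. The dynamics are

$$
\begin{aligned}
\zeta_{\rm o}\dot x&=f-V_{\rm o}'(x)-K\sin(x-y)+\eta_{\rm o},\\
\zeta_1\dot y&=-g-V_1'(y)+K\sin(x-y)+\eta_1,
\end{aligned}\tag{2}
$$

with $\langle\eta_i(t)\eta_j(t')\rangle=2\zeta_i\delta_{ij}\delta(t-t')$. The landscapes are arbitrary smooth $2\pi$-periodic functions with zero mean. The steady-state velocities are $v_{\rm o}$ and $v_1$, and the output power is $\mathcal P=gv_1$. By the *sinusoidal model* we mean that of Refs. [2, 4]:

$$V_{\rm o}=-\tfrac E2\cos n_{\rm o}(x-\phi),\qquad V_1=-\tfrac E2\cos n_1y,\qquad \zeta_{\rm o}=\zeta_1=1 .$$

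Under tight coupling, a single angle $X$ moves in the landscape $S=V_{\rm o}+V_1$ with friction $\zeta=\zeta_{\rm o}+\zeta_1$. Define

$$w_\pm(X)=\int_0^\infty e^{\pm[S(X)-S(X\mp\ell)]-F\ell}\,d\ell,\qquad \mathcal T=\overline{w_+}=\overline{w_-},$$

where a bar averages over one turn. The tight-coupling velocity is $v_\infty=1/(\zeta\mathcal T)$ [10], and $\mathcal P^\infty=gv_\infty$. With $\alpha_i=\zeta_i/\zeta$, also define

$$N=\alpha_1(V_{\rm o}'-f)-\alpha_{\rm o}(V_1'+g),\qquad Q=\alpha_1^2V_{\rm o}''+\alpha_{\rm o}^2V_1'',\qquad D_\pm=\overline{(w_\pm')^2/w_\pm}.$$

Both $D_\pm$ are positive unless $S$ is flat.

**Result 1.** *For any landscapes, as $K\to\infty$,*

$$\frac{\mathcal P}{\mathcal P^\infty}=1+\frac CK+O(K^{-3/2}),\qquad C=\frac{\overline{(w_+-w_-)(N^2-Q)}}{2\mathcal T}. \tag{3}$$

*If $C>0$, the global maximum of $\mathcal P$ occurs at finite coupling and exceeds $\mathcal P^\infty$.*

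See SI: 'Current near tight coupling'. The term $Q$ describes smoothing of the barriers by thermal twisting, and $N^2$ describes the linkage yielding to the torque it carries.

The sign of $C$ can be decided exactly in three cases (SI: 'Landscape shape and phase offset'). First, let the landscapes share a non-flat shape, so that $V_{\rm o}=\gamma S$ and $V_1=(1-\gamma)S$ with $0\le\gamma\le1$. Then

$$C=\frac{(\gamma-\alpha_{\rm o})^2D_++\tfrac12\gamma(1-\gamma)(D_++D_-)}{\mathcal T}>0 . \tag{4}$$

This proves the main finding of Ref. [2] for every barrier height, barrier number, drive, and pair of frictions. The tilted landscapes need not even have local minima. It also covers the gear-like coupling $\cos(n_{\rm o}\theta_{\rm o}-n_1\theta_1)$ of Ref. [5]: the substitution $x=n_{\rm o}\theta_{\rm o}$, $y=n_1\theta_1$ gives Eq. (2) with proportional landscapes and rescaled drives and frictions.

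Second, in the sinusoidal model with $n_{\rm o}=n_1=n$ and $|n\phi|<\pi$,

$$C=\frac{D_++D_-}{8\mathcal T}\left[1-\frac{2(f+g)}{n}\tan\frac{n\phi}{2}\right]. \tag{5}$$

The sign is independent of the barrier height. The drives twist the linkage, and for $\phi>0$ this twist brings the two sets of barriers into alignment. Past a threshold, the alignment outweighs thermal smoothing.

Third, in the sinusoidal model with $\phi=0$ and any odd $n_{\rm o}$ and $n_1$, we have $C=(D_++D_-)/(8\mathcal T)>0$.

A negative $C$ makes tight coupling only a local optimum. At low barriers, however, the sign of $C$ decides the global optimum (SI: 'Low energy barriers').

**Result 2.** *Multiply both landscapes by $\epsilon$, so that $C=c\epsilon^2+O(\epsilon^3)$.*

- *If $c<0$ and $\epsilon$ is small enough, then $\mathcal P<\mathcal P^\infty$ at every finite coupling.*
- *If $c>0$, every global maximizer satisfies, as $\epsilon\to0$,*

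$$E^*_{\rm couple}\sim2\ln\frac1\epsilon,\qquad \frac{\mathcal P^{\max}}{\mathcal P^\infty}-1\sim\frac{c\,\epsilon^2}{\ln(1/\epsilon)} . \tag{6}$$

In the sinusoidal model, take $\epsilon=E$. For $n_{\rm o}\ne n_1$, $c$ is positive at every offset. For $n_{\rm o}=n_1$, it has the sign of the bracket in Eq. (5).

With the parameters $n=3$, $f=4$, $g=2$ of Ref. [2], the bracket is negative for $0.49<n\phi<\pi$, about 42% of all offsets. Barriers alone therefore do not guarantee an advantage for finite coupling. When there is an advantage, the optimal coupling is not independent of the barriers.

At high barriers the rotors hop between wells (SI: 'High energy barriers'). For threefold symmetry the hopping process can be solved exactly (SI: 'Power-maximizing coupling'). Set

$$a=e^{\pi f/3},\quad b=e^{\pi g/3},\quad\lambda=ab,\quad\tau=e^{-3E_{\rm couple}/4},\quad\kappa=\frac{3(b\lambda^2-1/b)}{(a-b)(\lambda+1)}-1 .$$

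**Result 3.** *In the sinusoidal model with $n_{\rm o}=n_1=3$ and $\phi=0$, as $E\to\infty$,*

$$e^{-E}\frac{\mathcal P}{\mathcal P^\infty}\to\frac{\mathcal V}{2\sinh(\pi F/3)},\qquad
\mathcal V=\frac{(a-b)(\lambda+1)\,\tau^{1/3}(1-\kappa\tau+\tau^2)}{\lambda+2(\lambda^2+1)\tau+(\lambda+1)^2\tau^2}, \tag{7}$$

*uniformly on bounded intervals of coupling. Where it is positive, $\mathcal V$ is strictly log-concave in $E_{\rm couple}$, and it has a unique maximizer $E^*_{\rm couple}$. For $f+g\to\infty$ at fixed $F$,*

$$E^*_{\rm couple}=\tfrac{4\pi}{9}(f+g)+\tfrac43\ln z+O(\lambda^{-1}), \tag{8}$$

*where*

$$z=2(1+\omega)+\sqrt{4(1+\omega)^2+2\omega},\qquad\omega=\frac{3}{e^{\pi F/3}-1}.$$

*At this coupling, the efficiency divided by its tight-coupling value $g/f$ tends to*

$$\frac{z-\omega}{z+\omega+3}\in\left(\frac47,\frac35\right). \tag{9}$$

Equation (8) confirms the slope in Eq. (1), but replaces the constant 12 by a function $z$ that runs from 4 at large net drive to infinity at stall. The difference can be qualitative. For $F<\frac3\pi\ln\frac54\approx0.21$, in the same limit, the coupling (1) makes F$_1$ run backward. At the physiological drives used in Ref. [2], $z\approx11.9$, so the estimate made there happens to be accurate.

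For $f=4$ and $g=2$, Eq. (7) gives a peak gain of about $0.34\,e^E$. This is 2.5 at $E=2$ and 19 at $E=4$, compared with the values of about 2 and 13 computed in Ref. [2] at these modest barriers. Equation (9) shows that the gain costs roughly 40% of the efficiency, rather than the 25% implied by the earlier rate argument.

Exponential gains are not restricted to matched rotors (SI: 'Number of energy barriers').

**Result 4.** *In the sinusoidal model with $n_{\rm o},n_1\ge3$, let $B=(\max S-\min S)/E$. There is a finite coupling, independent of $E$, at which $\mathcal P/\mathcal P^\infty=e^{(B-1)E+o(E)}$. We have $B>1$ at every offset if $n_{\rm o}\ne n_1$, and for $|n\phi|<2\pi/3$ if $n_{\rm o}=n_1=n$.*

The table shows which coupling maximizes power in the sinusoidal model.

| Landscapes | Low barriers | Any barrier height | High barriers |
|---|---|---|---|
| $n_{\rm o}=n_1$, bracket in (5) positive | finite | finite | finite |
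| $n_{\rm o}=n_1$, bracket negative | tight | tight is a local maximum | finite if $n\ge3$ and $\lvert n\phi\rvert<2\pi/3$ |
| $n_{\rm o}\ne n_1$ | finite | finite if both are odd and $\phi=0$ | finite if both are at least 3 |

For $n=3$, $f=4$, $g=2$, and $0.49<n\phi<2\pi/3$, raising the barriers therefore switches the best design from rigid to compliant.

We have not located that switch, nor treated the borderline case $C=0$. Result 3 concerns the regime for which Eq. (1) was proposed, namely high barriers at bounded coupling. It identifies the limiting optimum within any bounded interval containing $E^*_{\rm couple}$, but we have not excluded a better coupling that grows with $E$. Results 1 and 2 and the table do not have this restriction.

The benefit of compliance thus depends on the relative placement of the barriers. For aligned landscapes of a common shape it is guaranteed. For offset landscapes it competes with the twist imposed by the drives, and Eq. (3) decides that competition from the tight-coupling solution alone.

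# Supporting Information

## Slippage

Let $L$ be the generator of Eq. (2) and $\langle\cdot\rangle$ the steady-state average. The twist is $r=x-y$, taken in $[-\pi,\pi]$, and the slip velocity is $s=v_{\rm o}-v_1$. Put $\zeta_r=\alpha_{\rm o}\alpha_1\zeta$. The symbol $\asymp$ means equality up to positive factors bounded independently of $K$, and $I_0$ is the modified Bessel function.

The drift of $r$ is $\zeta_r^{-1}[\alpha_1(f-V_{\rm o}'(x))+\alpha_{\rm o}(g+V_1'(y))-K\sin r]$. Let $m(r)$ be the conditional average of the first two terms in the bracket, given $r$. It is bounded independently of $K$.

Integrating the stationary Smoluchowski equation at fixed $r$ shows that the twist density $p$ obeys $(m-K\sin r)p-p'=\zeta_rs/2\pi$. The normalized periodic solution is

$$p(r)=\frac1{\mathcal Z}\int_r^{r+2\pi}e^{K\cos r-K\cos r'-\int_r^{r'}m}\,dr',\qquad s=\frac{2\pi}{\zeta_r\mathcal Z}\Big(1-e^{-\int_0^{2\pi}m}\Big).$$

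Because $m$ is bounded,

$$p\asymp\frac{e^{K\cos r}}{I_0(K)},\qquad \mathcal Z\asymp I_0(K)^2,\qquad s=O\big((1+K)e^{-2K}\big). \tag{S1}$$

The constants are uniform over landscapes with bounded slopes. At low barriers $m$ is bounded below by a positive constant, and then

$$s\asymp(1+K)e^{-2K}. \tag{S2}$$

For $K\ge1$, define $\Omega(r)=|r|^3+|r|/K+K\,\mathbf 1_{|r|>\pi/2}$. Equation (S1) gives

$$\langle\Omega^2\rangle=O(K^{-3}). \tag{S3}$$

## Current near tight coupling

We use the standard device of a perturbed test function [11]. If $\psi-(\alpha_{\rm o}x+\alpha_1y)$ is periodic, then

$$\langle L\psi\rangle=\alpha_{\rm o}v_{\rm o}+\alpha_1v_1=v_1+\alpha_{\rm o}s. \tag{S4}$$

It therefore suffices to make $L\psi$ nearly constant.

Put $\Phi=S-FX$. Differentiating the definition of $w_\pm$ gives

$$w_+'=1+\Phi'w_+,\qquad w_-'=-1-\Phi'w_-,\qquad (w_+w_-)'=w_--w_+. \tag{S5}$$

The tight-coupling generator $L_\infty=\zeta^{-1}(\partial_X^2-\Phi'\partial_X)$ thus has stationary density proportional to $w_-$. Let $\chi$ be the zero-mean periodic function with $1+\chi'=w_+/\mathcal T$. Then $L_\infty(X+\chi)=v_\infty$.

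Choose a smooth periodic function $\hat r(r)$ equal to $r$ for $|r|\le\pi/2$, and set $X=y+\alpha_{\rm o}\hat r$. For $|r|\le\pi/2$ we have $x=X+\alpha_1r$ and $y=X-\alpha_{\rm o}r$, and Taylor expansion gives

$$L=L_\infty-\frac{rN'+\frac12r^2Q'+O(|r|^3)}{\zeta}\,\partial_X+\frac{\partial_r^2-[K\sin r+N+O(|r|)]\,\partial_r}{\zeta_r}.$$

Define

$$h_1=-\frac{\alpha_{\rm o}\alpha_1w_+N'}{\mathcal T},\qquad h_2=-\frac{\alpha_{\rm o}\alpha_1w_+Q'}{4\mathcal T}.$$

Let $h_0$ be the zero-mean periodic solution of

$$L_\infty h_0=v_\infty\big[C-\tfrac12w_+(N^2-Q)'\big].$$

This is solvable when the right side averages to zero against $w_-$. By (S5) and an integration by parts, that condition is exactly the definition of $C$ in Eq. (3).

Now take

$$\psi=\alpha_{\rm o}x+\alpha_1y+\chi(X)+\frac{h_0(X)+\hat r\,h_1(X)+\hat r^2h_2(X)}{K}.$$

For $|r|\le\pi/2$, up to errors $O(\Omega)$,

$$
\begin{aligned}
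L(X+\chi)&=v_\infty\big[1-w_+(rN'+\tfrac12r^2Q')\big],\\
L(rh_1/K)&=v_\infty w_+N'\,(r+N/K),\\
L(r^2h_2/K)&=\tfrac12v_\infty w_+Q'\,(r^2-1/K),\\
L(h_0/K)&=L_\infty h_0/K .
\end{aligned}
$$

These sum to $v_\infty(1+C/K)$. For $|r|>\pi/2$, $L\psi=O(K)$. Hence, on the whole torus,

$$R\equiv L\psi-v_\infty(1+C/K)=O(\Omega). \tag{S6}$$

Averaging and using (S1), (S3), and (S4) proves Eq. (3).

The power is continuous in $K$, is negative at $K=0$, and tends to $\mathcal P^\infty$. If $C>0$ it exceeds $\mathcal P^\infty$ at large $K$, so it attains its maximum at a finite positive $K$. This completes Result 1.

## Landscape shape and phase offset

Equation (S5) gives $\Phi'=(w_+'-1)/w_+=-(w_-'+1)/w_-$. Averaging over a turn,

$$\overline{\Phi'w_\pm}=-1,\qquad\overline{\Phi'w_\pm'}=\pm D_\pm,\qquad\overline{\Phi'^2w_\pm}=D_\pm+F .$$

Abbreviate $[G]=\overline{(w_+-w_-)G}$. It follows that

$$[1]=[S']=0,\qquad[S'^2]=D_+-D_-,\qquad[S'']=-(D_++D_-). \tag{S7}$$

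If $S$ is odd about some point, reflection about that point exchanges $w_+$ and $w_-$. Then $[G]=0$ for every $G$ that is even about the same point.

For proportional landscapes,

$$N=(\gamma-\alpha_{\rm o})S'+\text{const},\qquad Q=\big\{(\gamma-\alpha_{\rm o})^2+\gamma(1-\gamma)\big\}S''.$$

Substituting into Eq. (3) and using (S7) gives Eq. (4). Since $0<\alpha_{\rm o}<1$, its two coefficients cannot both vanish.

In the sinusoidal model, $Q=S''/4$ and $2N=V_{\rm o}'-V_1'-(f+g)$. For $n_{\rm o}=n_1=n$, put $\vartheta=n(X-\phi/2)$. Then

$$S=-E\cos\tfrac{n\phi}2\cos\vartheta,\qquad V_{\rm o}'-V_1'=-nE\sin\tfrac{n\phi}2\cos\vartheta=-\tfrac1n\tan\tfrac{n\phi}2\;S''.$$

About $\vartheta=\pi/2$, $S$ is odd and $(V_{\rm o}'-V_1')^2$ is even. Therefore

$$4[N^2-Q]=\Big\{\frac{2(f+g)}n\tan\frac{n\phi}2-1\Big\}[S''],$$

which gives Eq. (5).

For odd $n_{\rm o}$, $n_1$ and $\phi=0$, both landscapes are odd about $\pi/2$. Then $N^2$ is even and only $Q$ contributes, giving $C=(D_++D_-)/(8\mathcal T)$.

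## Low energy barriers

Scale the landscapes by $\epsilon$, and let $S_k$ be the $k$th harmonic of $S$. To first order,

$$w_+-w_-=\sum_k\frac{2k^2S_k}{F(F^2+k^2)},$$

while $\mathcal T=1/F+O(\epsilon^2)$. Hence

$$C=\sum_k\frac{k^2}{F^2+k^2}\,\overline{S_k(N^2-Q)}+O(\epsilon^3).$$

In the sinusoidal model this gives

$$c=\frac1{32}\sum_{i={\rm o},1}\frac{n_i^4}{F^2+n_i^2}\quad(n_{\rm o}\ne n_1),$$

$$c=\frac{n^4\cos^2(n\phi/2)}{8(F^2+n^2)}\Big\{1-\frac{2(f+g)}n\tan\frac{n\phi}2\Big\}\quad(n_{\rm o}=n_1=n).$$

To compare all couplings, we need the remainder in Eq. (3) to be of order $\epsilon^2$, uniformly in $K\ge1$.

Let $P_0$ be the stationary density at $\epsilon=0$, which depends only on $r$. Write the actual density as $hP_0$, and let $\|\cdot\|_0$ be the $L^2(P_0)$ norm. We have $L=L_0+\epsilon L_1$, where $L_1$ is a first-order operator with bounded coefficients independent of $K$. Stationarity gives $\int hLh\,P_0=0$. Invariance of $P_0$ under $L_0$ then yields

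$$\int\Big(\frac{h_x^2}{\zeta_{\rm o}}+\frac{h_y^2}{\zeta_1}\Big)P_0=\epsilon\int hL_1h\,P_0,\qquad\text{so}\qquad\|\nabla h\|_0=O(\epsilon)\|h\|_0 .$$

Let $\tilde h(r)$ be the average of $h$ around the circle of fixed $r$. It is a ratio of two twist densities, so it is bounded by (S1). Since $P_0$ is constant on each such circle, Wirtinger's inequality gives

$$\|h-\tilde h\|_0=O(\epsilon)\big(\|h-\tilde h\|_0+1\big).$$

Thus $\|h-\tilde h\|_0=O(\epsilon)$ for small $\epsilon$.

The functions $\chi,h_0,h_1,h_2$ depend smoothly on $\epsilon$ and vanish at $\epsilon=0$. The calculation leading to (S6) therefore also bounds the first two $\epsilon$-derivatives of $R$ by $O(\Omega)$. Since $R=0$ at $\epsilon=0$,

$$R=\epsilon R_1+O(\epsilon^2\Omega),\qquad R_1=O(\Omega).$$

The function $R_1$ averages to zero around each circle of fixed $r$, for three reasons:

- the first-order parts of $\chi,h_0,h_1,h_2$ and the landscape forces have zero mean;
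- $L_0$ commutes with simultaneous rotation of both angles;
- $v_\infty$ and $C$ have no first-order terms.

Consequently $|\langle R_1\rangle|\le\|R_1\|_0\|h-\tilde h\|_0=O(\epsilon K^{-3/2})$. Equation (S4) becomes

$$v_1-v_\infty=\frac{F\epsilon^2}{\zeta K}\big\{c+O(\epsilon)+O(K^{-1/2})\big\}-\alpha_{\rm o}s\qquad(K\ge1), \tag{S8}$$

where $s$ obeys (S2).

On any bounded interval of $K$, including $K<1$, we have $\zeta(v_1+\alpha_{\rm o}s)=F-\langle V_{\rm o}'+V_1'\rangle=F+O(\epsilon)$, while $s$ is bounded away from zero. So $v_1<v_\infty$ there for small $\epsilon$. If $c<0$, both terms in (S8) are negative for all larger $K$. This proves the first part of Result 2.

If $c>0$, put $\ell=\ln(1/\epsilon)$ and fix a small $\delta>0$.

- For $1\le K\le(1-\delta)\ell$, the slip is at least of order $\epsilon^{2-2\delta}$, so $v_1<v_\infty$.
- For $K\ge(1-\delta)\ell$, the relative gain is at most $(c+o(1))\epsilon^2/K$.
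- At $K=(1+\delta)\ell$, the slip is negligible and that bound is attained to leading order.

Every maximizer therefore lies between $(1-\delta)\ell$ and $(1+2\delta)\ell$ for small $\epsilon$. Letting $\delta\to0$ gives Eq. (6).

## High energy barriers

The reduction of diffusion to hopping goes back to Kramers [12]. Rigorous reversible versions include Ref. [13], and Ref. [14] treats tilted periodic potentials by a tight-binding method. We give a direct proof for the driven steady state.

Consider the sinusoidal model with $K$ bounded. Put

$$Z=2\pi I_0(E/2),\qquad\varrho=Z^{-2},\qquad\Theta=fx-gy+K\cos(x-y).$$

The wells are the points $(x_j,y_l)$ at which both landscapes are minimal. Neighboring wells are joined by an edge $e$, and $\Theta_e$ is the value of $\Theta$ at its midpoint.

**Claim.** *As $E\to\infty$, the velocities equal, up to $o(\varrho)$ uniformly in bounded $K$, those of the jump process in which rotor $i$ leaves a well along edge $e$ at rate*

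$$n_i^2\varrho\,e^{\Theta_e-\Theta_{\rm well}}. \tag{S9}$$

*Setup.* Let $d\nu_i=e^{-V_i}d\theta/Z$ and $\nu=\nu_{\rm o}\otimes\nu_1$, and let $\|\cdot\|$ be the $L^2(\nu)$ norm. Write the stationary measure as $He^\Theta\nu$, with $H$ defined on the plane. The probability current is $J=-e^\Theta\nabla H\,\nu$. The integral $\int J\cdot\nabla\varphi$ over the torus vanishes for periodic $\varphi$, and equals $v_1$ if $\varphi-y$ is periodic.

Let $B_j$ be the basin of $x_j$, bounded by the adjacent barrier tops. The landscape rises monotonically from well to top, so $|\int_{x_j}^xe^{V_{\rm o}}|\le|x-x_j|e^{V_{\rm o}(x)}$. Cauchy–Schwarz then gives

$$\int_{B_j}|u-u(x_j)|^2d\nu_{\rm o}\le\pi^2\int_{B_j}u'^2d\nu_{\rm o}. \tag{S10}$$

The same holds for the basins $B'_l$ of $y$. On each cell $B_j\times B_l'$, a function and its restrictions to the lines $x=x_j$ and $y=y_l$ therefore differ from the cell average by $O(\|\nabla u\|)$ in mean square.

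Between consecutive wells, use the coordinate $\xi=(n_{\rm o}/Z)\int_{x_j}^xe^{V_{\rm o}}\in[0,1]$. It satisfies

$$\xi'\,d\nu_{\rm o}=n_{\rm o}\varrho\,dx,\qquad\int u_x^2\,d\nu_{\rm o}=n_{\rm o}\varrho\int u_\xi^2\,d\xi .$$

*Energy bound.* Fix $\delta>0$. Let $\Lambda_{\rm o}(x)$ rise by $2\pi f$ per turn, with all of the rise occurring between one pair of wells:

$$\frac{d\Lambda_{\rm o}}{d\xi}=\frac\delta\xi\qquad\text{for }e^{-2\pi f/\delta}\le\xi\le1 .$$

Define $\Lambda_1(y)$ likewise, falling by $2\pi g$ per turn, and put $\Lambda=\Lambda_{\rm o}+\Lambda_1$. Then $\Theta-\Lambda$ is periodic and can be taken bounded independently of $\delta$ and $E$.

The function $u=He^\Lambda$ is periodic, and $J=-e^{\Theta-\Lambda}(\nabla u-u\nabla\Lambda)\nu$. Choosing $\varphi=u$ gives

$$\|\nabla u\|\le M\|u\nabla\Lambda\|,$$

with $M$ independent of $\delta$ and $E$. Hardy's inequality, $\int_0^1|u-u(0)|^2\xi^{-2}d\xi\le4\int_0^1u_\xi^2\,d\xi$, together with (S10), gives

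$$\|u\nabla\Lambda\|^2\le8\delta^2\|\nabla u\|^2+M_\delta\,\varrho\,\big(\|u\|^2+\|\nabla u\|^2\big).$$

Choose $\delta$ so that $8\delta^2M^2\le1/2$. For large $E$, both $\|\nabla u\|^2$ and $\|u\nabla\Lambda\|^2$ are then $O(\varrho)\|u\|^2$.

Normalization bounds $\int u\,d\nu$, so (S10) gives $\|u\|=O(1+\|\nabla u\|)$. Hence $\|u\|=O(1)$. On any fixed union of cells,

$$\|H\|=O(1),\qquad\|\nabla H\|^2=O(\varrho). \tag{S11}$$

*Edge currents.* Let $H_{jl}$ be the $\nu$-average of $H$ on a cell. Since $\nu$ concentrates at the wells, the cell probability is

$$p_{jl}=\frac{e^{\Theta_{jl}}H_{jl}}{n_{\rm o}n_1}+o(1),\qquad\Theta_{jl}=\Theta(x_j,y_l).$$

Let $\varphi_j(x)$ equal 1 at $x_j$, vanish at the other wells, and be linear in $\xi$ between wells. Define $\tilde\varphi_l(y)$ in the same way. For the edge from $(x_j,y_l)$ to $(x_{j+1},y_l)$, set

$$\mathcal J_e=-\int_{x_j<x<x_{j+1}}e^\Theta H_x\,\xi'(x)\,\tilde\varphi_l(y)\,d\nu ,$$

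and similarly for edges in the $y$ direction.

Testing stationarity with linear combinations of $\varphi_j\tilde\varphi_l$ shows that these currents balance exactly at every well. It also shows that $v_i$ equals $2\pi/n_i$ times their sum over the edges of rotor $i$.

The measure $\xi'^2\nu/\varrho$ has bounded mass and concentrates at edge midpoints. By Cauchy–Schwarz and (S11), replacing $e^\Theta\tilde\varphi_l$ by $e^{\Theta_e}\mathbf 1_{B'_l}$ changes $\mathcal J_e$ by $o(\varrho)$. The $x$ integral is then exact, and (S10) gives

$$
\begin{aligned}
\mathcal J_e&=n_{\rm o}\varrho\,e^{\Theta_e}\int_{B'_l}\{H(x_j,y)-H(x_{j+1},y)\}\,d\nu_1+o(\varrho)\\
&=n_{\rm o}^2\varrho\,\big(e^{\Theta_e-\Theta_{jl}}p_{jl}-e^{\Theta_e-\Theta_{j+1,l}}p_{j+1,l}\big)+o(\varrho).
\end{aligned}
$$

Thus the $p_{jl}$ solve the stationary master equation for (S9), divided by $\varrho$, up to $o(1)$. That chain is finite and irreducible, with rescaled rates bounded above and below. The probabilities and rescaled currents therefore converge to its stationary values, which proves the claim.

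## Power-maximizing coupling

Take $n_{\rm o}=n_1=3$ and $\phi=0$. The twist has three values, $r=2\pi j/3$ with $j=0,1,2$. Their Boltzmann weights are $(1,\tau,\tau)$. The midpoints between $j$ and $j+1$ have weights $c_j=\tau^{1/3}(1,\tau,1)$.

Write the three probabilities as $(q_0,\tau q_1,\tau q_2)/\mathcal N$. In units of $9\varrho/\mathcal N$, the forward currents of F$_\mathrm{o}$ and F$_1$ between $j$ and $j+1$ are, respectively,

$$c_j(aq_j-q_{j+1}/a),\qquad c_j(q_{j+1}/b-bq_j).$$

Stationarity requires their difference, $(a+b)c_j(q_j-q_{j+1}/\lambda)$, to be independent of $j$. Substitution verifies the solution

$$q_0=\lambda+(\lambda^2+1)\tau,\qquad q_1=\lambda^2+(\lambda+1)\tau,\qquad q_2=1+(\lambda^2+\lambda)\tau .$$

The common difference is $(a+b)\tau^{4/3}(\lambda^2-1/\lambda)$, and $\mathcal N$ is the denominator of $\mathcal V$. The F$_1$ currents sum to

$$\tau^{1/3}\big\{(a-b)(\lambda+1)(1+\tau+\tau^2)-3\tau(b\lambda^2-1/b)\big\}.$$

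Hence $v_1=6\pi\varrho\,(\mathcal V+o(1))$, with $6\pi\varrho\sim\frac32Ee^{-E}$.

At tight coupling,

$$\mathcal T=\int_0^\infty e^{-F\ell}I_0\big(2E\sin\tfrac{3\ell}2\big)\,d\ell .$$

Laplace's method at $\ell=\pi/3,\pi,5\pi/3,\dots$ gives $v_\infty\sim3Ee^{-2E}\sinh(\pi F/3)$. Dividing proves Eq. (7).

At $\tau=1$ the rotors are uncoupled and $\mathcal V<0$, so $\kappa>2$. We can therefore factor

$$1-\kappa\tau+\tau^2=(1-\tau/\tau_0)(1-\tau\tau_0),\qquad0<\tau_0<1 .$$

On $0<\tau<\tau_0$, both factors are strictly log-concave in $\ln\tau$. The denominator $\mathcal N$ has positive coefficients, so it is log-convex in $\ln\tau$. Thus $\mathcal V$ is strictly log-concave. It vanishes at both ends of this interval, so its maximum is unique.

Now put $t=\lambda\tau$ and let $\lambda\to\infty$ at fixed $F$. Up to a factor independent of $t$,

$$\mathcal V\propto\frac{t^{1/3}(1-\omega t)}{1+2t}+O(\lambda^{-1}),$$

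and the error estimate also holds for derivatives on compact subsets of $t>0$. The leading term has a nondegenerate maximum where

$$1-4(1+\omega)t-2\omega t^2=0,$$

that is, at $t=1/z$. This proves Eq. (8). Equation (1) corresponds to $t=1/12$, where the leading term is negative if $\omega>12$.

In the same limit, the F$_1$ current is proportional to $1-\omega t$. The slip current, summed over the three bonds, is $(3+2\omega)t$ in the same units. So $v_1/v_{\rm o}\to(z-\omega)/(z+\omega+3)$ at the optimum.

Finally, write $z=4\omega+4+d$. The quadratic equation gives $d=2\omega/z$, so $0<d<1/2$. The ratio becomes $(3\omega+4+d)/(5\omega+7+d)$, which lies strictly between $4/7$ and $3/5$. This completes Result 3.

## Number of energy barriers

Let $n_{\rm o},n_1\ge3$. We first show that the jump process (S9) has $v_1>0$ for large $K$, measuring time in units of $1/\varrho$.

For $f=g=0$ the process is reversible, with probabilities $e^{K\cos r}/\mathcal Y$, where $\mathcal Y$ is a normalization. The drives change each rate by a bounded factor. Stationary probabilities are ratios of sums of products of a fixed number of rates [15], so they too change by bounded factors. The one-way fluxes across an edge with midpoint twist $r_e$ therefore satisfy

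$$j_e^\pm\asymp e^{K\cos r_e}/\mathcal Y .$$

Slip is carried by edges that meet the line $r=\pi$. Their midpoints lie within $\pi/3$ of that line, so $|s|=O(e^{-K/2}/\mathcal Y)$.

The entropy production rate is a sum of nonnegative terms [15]:

$$Fv_1+fs=\sum_e(j_e^+-j_e^-)\ln(j_e^+/j_e^-).$$

Follow the diagonal $x=y$ through one turn and record the cells visited, breaking ties arbitrarily. This gives a cycle of $n_{\rm o}+n_1$ edges, all with $|r_e|\le\pi/3$. Along it, the logarithms sum to $2\pi F$, so one of them is at least $2\pi F/(n_{\rm o}+n_1)$. That edge alone contributes at least a constant times $e^{K/2}/\mathcal Y$. This dominates $f|s|$ for large $K$, and hence $v_1>0$.

Fix such a $K$. By the claim above, the diffusion has $v_1\asymp\varrho=e^{-E+o(E)}$. The definition of $\mathcal T$ and Laplace's method give $v_\infty=e^{-BE+o(E)}$. Their ratio is the gain stated in Result 4.

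If $n_{\rm o}\ne n_1$, the two sinusoids are orthogonal, so $\overline{S^2}=E^2/4$. The range of a nonconstant continuous function strictly exceeds twice its standard deviation, so $B>1$. If $n_{\rm o}=n_1=n$, then $B=2|\cos(n\phi/2)|$, which exceeds 1 for $|n\phi|<2\pi/3$.

## References

1. D. A. Cherepanov, A. Y. Mulkidjanian, and W. Junge, *FEBS Lett.* **449**, 1 (1999).
2. E. Lathouwers, J. N. E. Lucero, and D. A. Sivak, *J. Phys. Chem. Lett.* **11**, 5273 (2020); arXiv:2004.01837.
3. E. Lathouwers and D. A. Sivak, *Phys. Rev. E* **105**, 024136 (2022).
4. S. Iranbakhsh and D. A. Sivak, *Phys. Rev. E* **112**, L052103 (2025).
5. S. Iranbakhsh and D. A. Sivak, arXiv:2610.39121 (2026).
6. T. C. Elston and C. S. Peskin, *SIAM J. Appl. Math.* **60**, 842 (2000).
7. S. von Gehlen, M. Evstigneev, and P. Reimann, *Phys. Rev. E* **77**, 031136 (2008).
8. E. Heinsalu, M. Patriarca, and F. Marchesoni, *Phys. Rev. E* **77**, 021129 (2008).
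9. B. A. Kiang and H. Schiessel, arXiv:2606.08334 (2026).
10. P. Reimann et al., *Phys. Rev. Lett.* **87**, 010602 (2001).
11. G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, "Martingale approach to some limit theorems," Duke Univ. Math. Ser. III (1977).
12. H. A. Kramers, *Physica* **7**, 284 (1940).
13. M. A. Peletier, G. Savaré, and M. Veneroni, "From diffusion to reaction via Γ-convergence," arXiv:0912.5077.
14. K. J. Challis and M. W. Jack, arXiv:1301.1369 (2013).
15. J. Schnakenberg, *Rev. Mod. Phys.* **48**, 571 (1976).
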